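\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand\R{{\mathbb R}}
\newcommand\Params{{\mathcal P}}
\newcommand\Square{{\mathcal S}}
\newcommand\half{{\tfrac12}}
\newcommand\pt[2]{\langle #1,#2\rangle}

\title[Entropy of $(a,b)$-continued fraction transformations]{The topological entropy of $(a,b)$-continued fraction transformations on the whole parameter space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abrams, Katok and Ugarcovici showed that the topological entropy of the $(a,b)$-continued fraction maps is constant on a square of parameters, and made three conjectures about the rest of the parameter space. We prove all three. We show that the entropy is maximal exactly on that square and minimal exactly when $ab=0$, and we find all intervals of constancy and of strict monotonicity in each variable. The entropy is H\"older continuous, and its gradient vanishes almost everywhere. The proof compares each map with the constant slope model of another map of the family.
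\end{abstract}

\maketitle

\section{Introduction}

A piecewise monotone interval map with positive topological entropy is semiconjugate to a map of constant slope~\cite{Parry,MT,AM}. It is usually much harder to say how this slope varies in a family, and for discontinuous maps it need not even vary continuously. We answer this question for the $(a,b)$-continued fraction maps of Katok and Ugarcovici~\cite{KU}. Let $T(x)=x+1$ and $S(x)=-1/x$, and define $f_{a,b}$ on $\R\cup\{\infty\}$ by
\[
f_{a,b}(x)=\begin{cases} T(x)&\text{if } x<a,\\ S(x)&\text{if } a\le x<b,\\ T^{-1}(x)&\text{if } x\ge b,\end{cases}
\]
where $(a,b)$ ranges over
\[
\Params=\{(a,b)\in\R^2 \mid a\le0\le b,\ b-a\ge1,\ -ab\le1\}.
\]
The parameters $(-1,1)$, $(-\half,\half)$ and $(-1,0)$ generate the alternating regular, the nearest-integer and the backward continued fractions. Cutting the circle at $\infty$ turns $f_{a,b}$ into a piecewise increasing interval map. Its topological entropy, which we denote by $h(a,b)$, is the exponential growth rate of the number of laps of $f_{a,b}^n$; see~\cite{MSz,MZ}.

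Let $\varphi=\frac{1+\sqrt5}2$, and let $\kappa\approx1.4656$ be the real root of $\kappa^3=\kappa^2+1$. Abrams, Katok and Ugarcovici~\cite{AKU} proved that $h=\log\varphi$ on the \emph{golden square} $\Square=[-1,-\half]\times[\half,1]$, and computed $h(-1,0)=\log\kappa$. From numerical experiments they conjectured that
\begin{enumerate}[\quad(1)]
\item the range of $h$ is $[\log\kappa,\log\varphi]$;
\item $h$ is continuous, and is non-decreasing in $a$ for each $b\le\half$;
\item $h(a,b)=h(-1,b)$ whenever $b\le\half$ and $-1\le a\le-\frac1{b+1}$.
\end{enumerate}
These are Conjectures 1--3 of~\cite{AKU}, and to our knowledge they have remained open. We prove them in the following stronger form.

\begin{thm}\label{main}
The function $h$ is continuous on $\Params$ and its range is $[\log\kappa,\log\varphi]$. Moreover,
\[
h(a,b)=\log\varphi\iff(a,b)\in\Square,\qquad\quad h(a,b)=\log\kappa\iff ab=0.
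\]
\end{thm}

Since $h(a,b)=h(-b,-a)$, it is enough to describe the dependence on $a$. Let $F_0=0$, $F_1=1$, $F_2=1,\dots$ be the Fibonacci numbers, and put
\[
\alpha_k(y)=-\frac{F_{2k}\,y+F_{2k+1}}{F_{2k+1}\,y+F_{2k+2}},\qquad k\ge0.
\]
For $0<b<\half$ we have $-1=\alpha_0(0)<\alpha_0(b)<\alpha_1(0)<\alpha_1(b)<\cdots$, and this sequence tends to $-1/\varphi$.

\begin{thm}\label{mono}
Fix $b>0$ and consider $a\mapsto h(a,b)$ on its domain $[-1/b,\min(0,b-1)]$. Each interval below is to be intersected with this domain.
\begin{enumerate}[\quad(i)]
\item If $b<\half$, the function is non-decreasing. It is constant on $[\alpha_k(0),\alpha_k(b)]$ for every $k\ge0$ and on $[-1/\varphi,-\half]$. It is strictly increasing on $[-1/b,-1]$ and on $[\alpha_k(b),\alpha_{k+1}(0)]$ for every $k\ge0$.
\item If $\half\le b\le1$, it is strictly increasing on $[-1/b,-1]$, constant on $[-1,-\half]$, and strictly decreasing on $[-\half,0]$.
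\item If $b\ge1$, it is constant on $[-\frac1b,-\frac1{b+1}]$ and strictly decreasing on $[-\frac1{b+1},0]$.
\end{enumerate}
\end{thm}

The conjectured plateau (3) is the case $k=0$ of (i). A second plateau appears when $b>\frac13$, and there are infinitely many when $\varphi^{-2}\le b<\half$. For $b=\frac25$, for instance, the first two are $[-1,-\frac57]$ and $[-\frac23,-\frac{12}{19}]$. Part (i) also gives $h(b-1,b)>h(-1,b)$ for all $0<b<\half$, an inequality observed numerically in~\cite{AKU}.

\begin{thm}\label{reg}
The function $h$ is H\"older continuous on $\Params$ with exponent $\frac14$. There is a set $\mathcal N\subset\R$ of Lebesgue measure zero such that, for every $b$, the function $a\mapsto h(a,b)$ has derivative $0$ at all $a\notin\mathcal N$. If $a,b\notin\mathcal N$, then $h$ is differentiable at $(a,b)$ with gradient $0$.
\end{thm}

Thus all the strictly monotone pieces in Theorem~\ref{mono} are singular functions. In Section~\ref{sec:formula} we also give an explicit equation for $h(-1,b)$.

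\begin{remark}
The matching of the two orbits of a discontinuity is known to govern the variation of entropy in other families. See Nakada and Natsui~\cite{NN} for $\alpha$-continued fractions, and Bruin, Carminati, Marmi and Profeti~\cite{BCMP} and Cosper and Misiurewicz~\cite{CM} for entropy locking of piecewise affine maps. On the line $b-a=1$, Carminati, Isola and Tiozzo~\cite{CIT} used Farey words and matching to determine the monotonicity of the \emph{measure-theoretic} entropy of the first return map to $[a,b)$, which is a different function from $h$. The role of matching here is explained in Section~\ref{sec:matching}.
\end{remark}

\section{Proof of main results}

We borrow from~\cite{AKU} the idea of using the conjugacy to constant slope of one map to study other maps of the family. There, the other maps have the same constant slope in the new coordinate. We show instead that moving a discontinuity in the appropriate direction can only raise the slope (Section~\ref{sec:moving}). A uniform estimate on numbers of preimages (Section~\ref{sec:count}) converts this into two-sided bounds for the change in entropy. Both steps rest on a recoding in terms of the classical Stern--Brocot expansion. No Markov partition is needed.

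\subsection{Cylinders and symmetry}

We regard $f=f_{a,b}$ as a map of $X=[-\infty,\infty)$, with $S(0)=T(-\infty)=-\infty$ and $S(-\infty)=0$. The \emph{branches} of $f$ are the nonempty sets among
\[
[-\infty,a),\quad[a,0),\quad[0,b),\quad[b,\infty).
\]
Prescribing the branches of $x,f(x),\dots,f^{n-1}(x)$ divides $X$ into \emph{cylinders of rank $n$}. These are half-open intervals on which $f^n$ is continuous and increasing. Let $\ell_n$ be their number and let $N_n(x)=\#f^{-n}(x)$. The left endpoint of a cylinder is either $-\infty$ or is sent to $a$, $0$ or $b$ in fewer than $n$ steps, so
\begin{equation}\label{laps}
\sup N_n\le\ell_n\le1+3\sum_{k<n}\sup N_k.
\end{equation}
The number of laps of $f^n$ lies between $\sup N_n$ and $\ell_n$. Hence all three quantities have the growth rate $\lambda:=e^{h(a,b)}$. Since $\ell_n$ is submultiplicative, $\lambda^n\le\ell_n\le4^n$.

The reflection $x\mapsto-x$ carries the interiors of the cylinders of $f_{a,b}$ to those of $f_{-b,-a}$. Therefore
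\begin{equation}\label{sym}
h(a,b)=h(-b,-a).
\end{equation}
Let $\Params^-=\{(a,b)\in\Params\mid a\le-\half,\ b\le1\}$, and let $\Params^+=\{(a,b)\in\Params\mid a\ge-1,\ b\ge\half\}$ be its mirror image. Then $\Params^-\cup\Params^+=\Params$ and $\Params^-\cap\Params^+=\Square$.

\emph{Until Section~\ref{sec:proofs}, all parameters belong to $\Params^-$.} Put $c=-1/a$ and $d=\min(1,c)$. The inequalities defining $\Params^-$ become
\begin{equation}\label{ineq}
0\le b\le d,\qquad 0<c\le2,\qquad c(1-b)\le1.
\end{equation}

\subsection{Recoding}

The increasing maps $L(v)=v/(v+1)$ and $R(v)=v+1$ send $[0,\infty)$ onto $[0,1)$ and $[1,\infty)$. Define $\sigma\colon[0,\infty)\to[0,\infty)$ by $\sigma(Lv)=\sigma(Rv)=v$. We identify a finite word $u$ in the letters $L,R$ with the corresponding composition, and write $|u|$ for its length.

Every point of $X$ is uniquely of the form $\pt sw$, with a sign $s$ and $w\in[0,\infty)$, where
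\[
\pt+w=w,\qquad\pt-w=Sw.
\]

\begin{lem}\label{moves}
Let $w\in[0,\infty)$.
\begin{enumerate}[\quad(i)]
\item \emph{Switching.} If $w<b$ then $f\pt+w=\pt-w$. If $w\ge c$ then $f\pt-w=\pt+w$.
\item \emph{Reading.} If $w\ge b$ then $f^k\pt+w=\pt+{\sigma w}$, where $k=3$ for $w<1$ and $k=1$ for $w\ge1$. If $w<c$ then $f^k\pt-w=\pt-{\sigma w}$, where $k=1$ for $w<1$ and $k=3$ for $w\ge1$.
\item The map $\sigma$ is injective on $[b,c)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is the definition of $f$, since $Sw\ge a$ if and only if $w\ge c$. From $Rv=1/(1-Lv)$ and \eqref{ineq} we see that $Lv\ge b$ implies $Rv\ge c$. This proves (iii).

For (ii) we use the identities
\[
T^{-1}R=\mathrm{Id},\qquad TSL=S,\qquad T^{-1}L=SR,\qquad TSR=L.
\]
The first two give the cases $k=1$. If $Lv\ge b$, then $Rv\ge c$, and the orbit is
\[
\pt+{Lv}\to\pt-{Rv}\to\pt+{Rv}\to\pt+v.
\]
If $Rv<c$, then $Lv<b$, and the orbit is
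\[
\pt-{Rv}\to\pt+{Lv}\to\pt-{Lv}\to\pt-v.\qedhere
\]
\end{proof}

Because $b\le c$, a switch is always followed by a reading. Every orbit therefore splits into \emph{rounds}, each consisting of at most one switch followed by one reading. A round takes between one and four steps and carries $\pt sw$ to $\pt\pm{\sigma w}$.

Let $\tau(s,u,w)$ be the number of steps in the first $|u|$ rounds of the orbit of $\pt s{uw}$. These rounds end at $\pt\pm w$, and $|u|\le\tau(s,u,w)\le4|u|$.

\begin{lem}\label{tail}
If $w\le w'$, then $\tau(s,u,w)\le\tau(s,u,w')+1$ for all $s$ and $u$.
\end{lem}

\begin{proof}
Follow the orbits of $\pt s{uw}$ and $\pt s{uw'}$ round by round for $|u|$ rounds. They read the same letters, and their current second coordinates satisfy $x\le x'$. Let $\delta$ be the number of steps used so far by the second orbit minus the number used by the first. We claim that after each switching stage and each reading stage one of the following holds:
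\begin{enumerate}[\quad(A)]
\item the signs agree and $\delta\ge0$;
\item the signs are $(-,+)$ and $\delta\ge1$;
\item the signs are $(-,+)$, $\delta\ge-1$, and $x<d$.
\end{enumerate}
Initially (A) holds.

Consider a switching stage. If the signs agree and both orbits or neither switch, (A) persists. From $(+,+)$, a lone switch must be made by the first orbit, with $x<b\le d$, and this gives (C). From $(-,-)$, a lone switch must be made by the second orbit, and this gives (B). From $(-,+)$ the orbits cannot both switch, as that would require $x'<b\le c\le x$. If the first switches, then $x\ge c$, so (B) held and we obtain (A). If the second switches, $\delta$ increases by $1$ and we again obtain (A). If neither switches, nothing changes.

Consider a reading stage. If the signs agree, $\delta$ is unchanged. If they are $(-,+)$, then $x<c$. Reading $L$ increases $\delta$ by $2$, which gives (B). Reading $R$ requires $x\ge1$, so (B) held. Then $\delta$ decreases by $2$ and $x$ becomes $x-1<c-1\le d$, which gives (C).

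The claim follows, and in all three cases $\delta\ge-1$.
\end{proof}

\subsection{Counting preimages}\label{sec:count}

For $0<t<1/\lambda$ put
\[
G_t(x)=\sum_{n\ge0}t^nN_n(x),\qquad M_t=\sup_XG_t<\infty.
\]
Note that $G_t(f(x))\ge t\,G_t(x)$.

\begin{lem}\label{harnack}
We have $\lambda\ge2^{1/4}$, and $M_t\to\infty$ as $t\uparrow1/\lambda$. There is an absolute constant $K$ such that
\[
G_t(y)\ge M_t/K\qquad\text{for all }y\ge0\text{ and }\tfrac15\le t<1/\lambda.
\]
If $b>0$, the same inequality holds for $y<a+1$, with a constant depending only on $b$.
\end{lem}

\begin{proof}
Let $Z_t(w)=\sum_{s,u}t^{\tau(s,u,w)}$, summed over both signs and all finite words, including the empty word. For fixed $w$, the point $\pt s{uw}$ and the time $\tau(s,u,w)$ together determine $(s,u)$. Hence
\begin{equation}\label{ZG}
Z_t(w)\le G_t(w)+G_t(Sw).
\end{equation}
In particular $\sum_n(2t^4)^n<\infty$ for all $t<1/\lambda$, so $\lambda\ge2^{1/4}$. By \eqref{laps},
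\[
\frac1{1-t\lambda}\le\sum_{n\ge0}t^n\ell_n\le\frac{1+3M_t}{1-t},
\]
so $M_t\to\infty$.

We next bound $G_t$ by $Z_t$. Fix $x$ and write $f^j(x)=\pt{s_j}{w_j}$. If $f^n(y)=x$, then some round of the orbit of $y$ ends at a time $n+j$ with $0\le j\le3$. Thus $y=\pt s{uw_j}$ and $\tau(s,u,w_j)=n+j$ for some $s,u$. It follows that $G_t(x)\le\sum_{j=0}^3t^{-j}Z_t(w_j)$. Lemma~\ref{tail} gives $Z_t(w_j)\le t^{-1}Z_t(0)$, and so
\begin{equation}\label{GZ}
M_t\le4t^{-4}Z_t(0).
\end{equation}

Every word has the form $L^k$ or $uRL^k$ with $k\ge0$. Since $RL^k(0)=1$, we have $\tau(s,uRL^k,0)\ge\tau(s,u,1)+k+1$. Using also $Z_t(1)\ge2$, we get
\[
Z_t(0)\le\frac2{1-t}+\frac t{1-t}Z_t(1)\le\frac2{1-t}Z_t(1).
\]
For any $w$ we have $Lw<1$, so $Z_t(1)\le t^{-1}Z_t(Lw)$ by Lemma~\ref{tail}. Moreover $Z_t(Lw)\le t^{-4}Z_t(w)$, because $\tau(s,uL,w)\le\tau(s,u,Lw)+4$. Combining these bounds with \eqref{GZ} gives
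\[
M_t\le\frac8{(1-t)t^9}\,Z_t(w)\qquad\text{for all }w\ge0.
\]

Now let $y\ge0$ and $w=y+2\ge c$. Then $f(Sw)=w$ and $f^2(w)=y$, so \eqref{ZG} gives $Z_t(w)\le(t^{-2}+t^{-3})G_t(y)$. Since $\frac15\le t\le2^{-1/4}$, we obtain an absolute constant $K$.

Finally, let $b>0$ and $y<a+1$, and put $n=\lceil1/b\rceil+1$. Then $f^n(y-n)=y$. Also $y-n<-1/b$, so $y-n=f(w)$ for some $w\in[0,b)$. Hence $G_t(y)\ge t^{n+1}G_t(w)\ge5^{-n-1}M_t/K$.
\end{proof}

\subsection{Conjugation to maps of constant slope}

For each $n$, the intervals $\pt s{I_u}$ with $I_u=u([0,\infty))$ and $|u|=n$ partition $X$. We call them the \emph{intervals of level $n$}. They do not depend on $(a,b)$. Every rational number is eventually one of their endpoints, so every nonempty open interval contains one of them.

The existence statement in the next lemma is a special case of~\cite{AM}. We include the standard construction for completeness.

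\begin{lem}\label{measure}
There is a non-atomic probability measure $\mu=\mu_{a,b}$ on $X$ such that
\begin{equation}\label{conformal}
\mu(f(E))=\lambda\,\mu(E)\qquad\text{for every Borel subset $E$ of a branch.}
\end{equation}
It has full support, it satisfies $\mu([0,\infty))\ge\frac{\lambda-1}{\lambda+1}$, and it gives mass at most $\lambda^{-n}$ to each interval of level $n$.
\end{lem}

\begin{proof}
Consider the probability measures $\nu_t=G_t(2)^{-1}\sum_{n\ge0}t^n\sum_{f^n(y)=2}\delta_y$. For a subset $E$ of a branch,
\[
\nu_t(E)=t\,\nu_t(f(E))+\delta_2(E)/G_t(2),
\]
and $G_t(2)\to\infty$ as $t\uparrow1/\lambda$ by Lemma~\ref{harnack}. By Helly's theorem, the functions $x\mapsto\nu_t([-\infty,x))$ converge pointwise on $[-\infty,\infty]$, along some sequence $t\uparrow1/\lambda$, to a non-decreasing function $\psi$ with $\psi(-\infty)=0$ and $\psi(\infty)=1$. If $E$ is an interval $[x,y)$ in a branch, the increment of $\psi$ over $f(E)$ is $\lambda$ times its increment over $E$. So the increment over a cylinder of rank $n$ is at most $\lambda^{-n}$, and $\psi$ is continuous. The measure $\mu=d\psi$ is therefore non-atomic and satisfies \eqref{conformal}.

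By \eqref{conformal}, $\mu([-\infty,a))\le\lambda^{-1}$ and $\mu([a,0))\le\lambda^{-1}\mu([0,\infty))$. This gives the lower bound for $\mu([0,\infty))$.

Let $|u|=n$. Performing $n$ rounds defines an injective map $\pt s{uw}\mapsto\pt\pm w$ on $\pt s{I_u}$. On each of finitely many pieces, this map multiplies $\mu$ by a factor between $\lambda^n$ and $\lambda^{4n}$. Thus $\mu(\pt s{I_u})\le\lambda^{-n}$. For every $w\ge2$ the image contains $w$ or $Sw$, and $\mu(SE)=\lambda^{-1}\mu(E)$ for $E\subset[2,\infty)$. So the image has measure at least $\lambda^{-1}\mu([2,\infty))=\lambda^{-3}\mu([0,\infty))>0$. Hence $\mu(\pt s{I_u})>0$, and $\mu$ has full support.
\end{proof}

We fix one such measure for each parameter. Its distribution function $\psi_{a,b}$ is a homeomorphism conjugating $f$ to a map of constant slope $\lambda$.

Now let $f'=f_{a',b'}$ be a second map, and let $\lambda'=e^{h(a',b')}$. A Borel function $J$ is a \emph{Jacobian} of $f'$ with respect to $\mu$ if $\mu(f'(E))=\int_EJ\,d\mu$ for all Borel subsets $E$ of each branch of $f'$.

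\begin{prop}\label{compare}
Suppose that $f'$ has a Jacobian $J\ge\lambda$ with respect to $\mu=\mu_{a,b}$. Then, for an absolute constant $K_1$,
\[
K_1^{-1}\int_{[0,\infty)}(J-\lambda)\,d\mu\ \le\ \lambda'-\lambda\ \le\ K_1\int_X(J-\lambda)\,d\mu.
\]
If $b'>0$ and $J>\lambda$ on a subset of $[-\infty,a'+1)$ of positive measure, then $\lambda'>\lambda$.
\end{prop}

\begin{proof}
Let $G'_t$ and $M'_t$ be the quantities of Section~\ref{sec:count} for $f'$. Then $G'_t(x)=1+t\sum_{f'(y)=x}G'_t(y)$. Integrating and changing variables on each branch gives $\int G'_t\,d\mu=1+t\int G'_tJ\,d\mu$, that is,
\[
\frac1t-\lambda=\frac{t^{-1}+\int G'_t\,(J-\lambda)\,d\mu}{\int G'_t\,d\mu}.
\]
By Lemmas~\ref{harnack} and~\ref{measure}, for $t$ near $1/\lambda'$ the denominator lies between an absolute positive multiple of $M'_t$ and $M'_t$. In the numerator, $G'_t\le M'_t$ everywhere and $G'_t\ge M'_t/K$ on $[0,\infty)$. Letting $t\uparrow1/\lambda'$, so that $M'_t\to\infty$, we obtain both inequalities. The last assertion follows in the same way from the last assertion of Lemma~\ref{harnack}.
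\end{proof}

\subsection{Moving the discontinuities}\label{sec:moving}

To apply Proposition~\ref{compare} we need the Jacobians of $S$ and $T$ at points where $f$ does not use them. For $E\subset[0,\infty)$ put $\mu_+(E)=\mu(E)$ and $\mu_-(E)=\mu(SE)$. By Lemma~\ref{moves} and \eqref{conformal},
\begin{equation}\label{switch}
\mu_-=\lambda\mu_+\ \text{ on }[0,b),\qquad\mu_+=\lambda\mu_-\ \text{ on }[c,\infty),
\end{equation}
and
\begin{equation}\label{read}
\begin{aligned}
\mu_+(LE)&=\lambda^{-3}\mu_+(E)&&\text{if }LE\subset[b,\infty),&\quad \mu_+(RE)&=\lambda^{-1}\mu_+(E)&&\text{always},\\
\mu_-(LE)&=\lambda^{-1}\mu_-(E)&&\text{if }LE\subset[0,c),&\quad \mu_-(RE)&=\lambda^{-3}\mu_-(E)&&\text{if }RE\subset[0,c).
\end{aligned}
\end{equation}

Let $Y$ be the set of $w$ whose $\sigma$-orbit never leaves $[b,c)$. For $w\notin Y$, define $m(w)$ by induction on the exit time from $[b,c)$:
\begin{equation}\label{m}
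m(w)=\begin{cases}
1&\text{if }w<b,\\
m(\sigma w)+2&\text{if }b\le w<c\text{ and }w<1,\\
m(\sigma w)-2&\text{if }b\le w<c\text{ and }w\ge1,\\
-1&\text{if }w\ge c.
\end{cases}
\end{equation}
All statements about $m$ refer to points outside $Y$.

\begin{lem}\label{index}
We have $\mu_\pm(Y)=0$ and $d\mu_-=\lambda^m\,d\mu_+$. Moreover:
\begin{enumerate}[\quad(i)]
\item $m\ge-1$ everywhere, and $m\ge1$ on $[0,d)$;
\item if $(a,b)\in\Square$, then $m=1$ on $[0,1)$ and $m=-1$ on $[1,\infty)$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $\sigma$ sends $Y$ injectively into itself, by Lemma~\ref{moves}(iii). So \eqref{read} gives $\mu_\pm(Y)\ge\mu_\pm(\sigma Y)\ge\lambda\mu_\pm(Y)$, and $Y$ is null for both measures. The formula for $d\mu_-$ follows from \eqref{switch} and \eqref{read} by induction on the exit time.

Statements (i) and (ii) are proved by the same induction, and both are clear outside $[b,c)$. Let $w\in[b,c)$. If $w<1$, then $m(w)=m(\sigma w)+2\ge1$. If $w\ge1$, then $\sigma w<c-1\le d$, so $m(w)=m(\sigma w)-2\ge-1$. This proves (i). For (ii), note that when $(a,b)\in\Square$ the map $\sigma$ sends $[b,1)$ into $[1,\infty)$ and $[1,c)$ into $[0,1)$.
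\end{proof}

We first move $b$. Put
\[
\beta(a)=L(d)=\min\Big(\frac12,\frac1{1-a}\Big).
\]

\begin{prop}\label{moveb}
Let $(a,b),(a,b')\in\Params^-$ with $b<b'$. Then
\[
0\le h(a,b')-h(a,b)\le K_1\,\mu_{a,b}\big(S[b,b')\big),
\]
and $h(a,b')>h(a,b)$ if and only if $b<\beta(a)$.
\end{prop}

\begin{proof}
The map $f_{a,b'}$ differs from $f$ only on $[b,b')\subset[0,d)$, where it acts by $S$. By Lemma~\ref{index}, it has a Jacobian equal to $\lambda^m\ge\lambda$ on $[b,b')$ and to $\lambda$ elsewhere. Proposition~\ref{compare} gives the two inequalities, since $\log\lambda'-\log\lambda\le\lambda'-\lambda$. It also shows that the entropies are equal if and only if $m=1$ almost everywhere on $[b,b')$.

On $[b,b')$ we have $m(w)=m(\sigma w)+2$. If $b\le w<\beta(a)$, then $\sigma w<d$, so $m(w)\ge3$. Since $\mu$ has full support, $b<\beta(a)$ implies strict inequality.

Suppose that $b\ge\beta(a)$. If $c\le1$, then $\sigma w\ge c$ for all $w\in[b,b')$, so $m(w)=1$. If $c>1$, then $(a,b)\in\Square$, and $m=1$ on $[b,b')$ by Lemma~\ref{index}(ii).
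\end{proof}

We now move $a$.

\begin{prop}\label{movea}
Let $(a,b),(a',b)\in\Params^-$ with $a<a'$, and suppose that $a'\le-1$ or $a\ge-1$. Then
\[
0\le h(a',b)-h(a,b)\le K_1\,\mu_{a,b}\big([a+1,a'+1)\big).
\]
\begin{enumerate}[\quad(i)]
\item If $a'\le-1$ and $b>0$, then $h(a',b)>h(a,b)$.
\item If $a\ge-1$ and $b\ge\half$, then $h(a',b)=h(a,b)$.
\item Let $0<b<\half$. If $[a,a']$ is contained in $[-1/\varphi,-\half]$ or in some $[\alpha_k(0),\alpha_k(b)]$, then $h(a',b)=h(a,b)$. If it is contained in some $[\alpha_k(b),\alpha_{k+1}(0)]$, then $h(a',b)>h(a,b)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $c'=-1/a'$. The map $f_{a',b}$ differs from $f$ only on $[a,a')=S[c,c')$, where it acts by $T$. We compute its Jacobian $J$ on this interval. Once we know that $J\ge\lambda$, the displayed inequalities follow from Proposition~\ref{compare}.

Suppose first that $a'\le-1$, so that $c'\le1$. If $LE\subset[c,c')$, then \eqref{switch} and \eqref{read} give
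\[
\mu(SLE)=\lambda^{-1}\mu_+(LE)=\lambda^{-4}\mu_+(E),\qquad\mu(TSLE)=\mu_-(E).
\]
Hence $J(SLv)=\lambda^{4+m(v)}\ge\lambda^3$. Since $[a,a')\subset[-\infty,a'+1)$, Proposition~\ref{compare} gives (i).

Suppose now that $a\ge-1$, so that $d=1$ and $b\ge a'+1>0$. Put $\gamma=c-1$ and $\gamma'=c'-1\le1$. If $E\subset[\gamma,\gamma')$, then $TSRE=LE$ is contained in $[0,a'+1)\subset[0,b)$. Therefore
\[
\mu(SRE)=\lambda^{-2}\mu_+(E),\qquad\mu(TSRE)=\lambda^{-1}\mu_-(LE)=\lambda^{-2}\mu_-(E).
\]
Hence $J(SRv)=\lambda^{m(v)}\ge\lambda$ for $v\in[\gamma,\gamma')$. By Proposition~\ref{compare}, the entropies are equal if and only if $m=1$ almost everywhere on $[\gamma,\gamma')$. Lemma~\ref{index}(ii) now gives (ii).

For (iii), let $\Theta=LR$, that is, $\Theta(y)=\frac{y+1}{y+2}$. This map is increasing, sends $[0,\infty)$ onto $[\half,1)$, and has the attracting fixed point $1/\varphi$. By induction on $k$,
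\[
\alpha_k(y)=-\frac1{1+\Theta^k(y)},\qquad\text{while}\qquad a=-\frac1{1+\gamma},\quad a'=-\frac1{1+\gamma'}.
\]
Since $b<\half$ and $c\ge1$, the recursion \eqref{m} and Lemma~\ref{index}(i) give
\begin{gather}
m=1\ \text{ on }[0,b),\qquad m\ge3\ \text{ on }[b,\half),\label{base}\\
m(\Theta y)=m(Ry)+2=\begin{cases}m(y)&\text{if }y<\gamma,\\1&\text{if }y\ge\gamma.\end{cases}\label{theta}
\end{gather}

If $a\ge-1/\varphi$, then $\gamma\ge1/\varphi$. Every $v\in[\gamma,1)$ is then of the form $\Theta y$ with $y\ge v\ge\gamma$, so $m(v)=1$ by \eqref{theta}.

In the remaining cases $[\gamma,\gamma')$ is contained in $\Theta^k[0,b)$ or in $\Theta^k[b,\half)$. Write $v\in[\gamma,\gamma')$ as $\Theta^ky$ with $0\le y<\half=\Theta(0)$. For $j<k$ we have $\Theta^jy<\Theta^{j+1}(0)\le\Theta^k(0)\le\gamma$, so $m(v)=m(y)$ by \eqref{theta}. By \eqref{base}, $m=1$ on $[\gamma,\gamma')$ in the first case, and $m\ge3$ there in the second.
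\end{proof}

\subsection{Proofs of Theorems~\ref{main}--\ref{reg}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{mono}]
Part (i), and part (ii) for $a\le-\half$, are contained in Proposition~\ref{movea}. If $b\ge\half$ and $a\ge-1$, then $(-b,-a)\in\Params^-$. By \eqref{sym} and Proposition~\ref{moveb}, $h(a,b)$ is strictly increasing in $-a$ for $-a\le\beta(-b)$ and is constant for $\beta(-b)\le-a\le1$. Since $\beta(-b)=\min(\half,\frac1{b+1})$, this gives (iii) and the rest of (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $P=\mu([0,\infty))>0$ and $Q=1-P$. If $b=0$, then \eqref{read} gives $P=\lambda^{-3}P+\lambda^{-1}P$, so $\lambda=\kappa$. If $(a,b)=(-1,1)$, then \eqref{switch} and \eqref{read} give
\[
P=\lambda^{-2}Q+\lambda^{-1}P,\qquad Q=\lambda^{-1}Q+\lambda^{-2}P.
\]
Adding these equations shows that $\lambda=\varphi$. By Propositions~\ref{moveb} and~\ref{movea}(ii), $h$ is constant on $\Square$, so we recover the theorem of~\cite{AKU}.

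By \eqref{sym} it remains to consider $(a,b)\in\Params^-$. The segment from $(a,b)$ to $(-1,b)$ lies in $\Params^-$. Put $a_1=\max(a,-1)$ and $b_1=\max(b,\half)$, so that $(a_1,b_1)\in\Square$. Then
\[
h(a,b)\le h(a_1,b)\le h(a_1,b_1)=\log\varphi.
\]
The second inequality is strict if $b<\half=\beta(a_1)$, and the first is strict if $b\ge\half$ and $a<-1$. So $h<\log\varphi$ outside $\Square$. Similarly, with $a_2=\min(a,-1)$,
\[
h(a,b)\ge h(a_2,b)\ge h(a_2,0)=\log\kappa,
\]
and the second inequality is strict if $b>0$.

Continuity is part of Theorem~\ref{reg}, whose proof below uses only the bound $h\ge\log\kappa$ from the present proof. It follows that $b\mapsto h(-1,b)$ is a homeomorphism of $[0,\half]$ onto $[\log\kappa,\log\varphi]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reg}]
For an interval $I\subset\R$, let $\omega(I)$ be the supremum of $\max\{\mu_{a,b}(I),\mu_{a,b}(SI)\}$ over $(a,b)\in\Params^-$. The map $S$ permutes the intervals of each level. So Lemma~\ref{measure} and the bound $\lambda\ge\kappa$ give
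\begin{equation}\label{omega}
\omega(I)\le2\kappa^{-n}\qquad\text{if $I$ meets at most two intervals of level $n$.}
\end{equation}

Let $(a,b),(a',b')\in\Params$. Let $U$ be the closed interval between $a$ and $a'$, and $V$ the closed interval between $b$ and $b'$. We claim that
\begin{equation}\label{modulus}
|h(a,b)-h(a',b')|\le2K_1\big(\omega(1+U)+\omega(V)+\omega(1-V)+\omega(-U)\big).
\end{equation}
Suppose first that both points are in $\Params^-$, and let $a_0$ be the point of $U$ nearest to $-1$. The path $(a,b)\to(a_0,b)\to(a_0,b')\to(a',b')$ stays in $\Params^-$, and each horizontal leg lies on one side of $a=-1$. Propositions~\ref{moveb} and~\ref{movea} bound the difference by $2K_1\omega(1+U)+K_1\omega(V)$. The case of two points in $\Params^+$ follows by \eqref{sym}. If one point is in $\Params^-$ and the other is in $\Params^+$, then $U$ meets $[-1,-\half]$ and $V$ meets $[\half,1]$, and we pass through a point of $(U\times V)\cap\Square$. This proves \eqref{modulus}.

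A word of length $n$ is given by a matrix of determinant $1$ with integer entries in $[0,2^n]$. Hence every interval of level $n$ has length at least $4^{-n}$, and \eqref{omega} applies whenever $|I|\le4^{-n}$. As $\kappa^4>4$, we get $\omega(I)\le C|I|^{1/4}$ for an absolute constant $C$. By \eqref{modulus}, $h$ is H\"older continuous with exponent $\frac14$.

Next let $x=[r_0;r_1,r_2,\dots]>0$ be irrational, with convergents $p_k/q_k$. We use three classical facts about Lebesgue almost every $x$ (see~\cite{Kh}): there is a $B$ with $q_k\le e^{Bk}$ for large $k$; $|x-p_k/q_k|>q_k^{-3}$ for large $k$; and $(r_1+\dots+r_k)/k\to\infty$.

Let $u$ consist of the first $k+1$ blocks of $R^{r_0}L^{r_1}R^{r_2}\cdots$. Then $I_u$ contains $x$, has level $r_0+\dots+r_k$, and has endpoints $p_{k-1}/q_{k-1}$ and $p_k/q_k$. For small $\varepsilon$ and $k=\lfloor\log(1/\varepsilon)/(3B)\rfloor$, it therefore contains $[x-\varepsilon,x+\varepsilon]$. By \eqref{omega},
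\begin{equation}\label{flat}
\omega([x-\varepsilon,x+\varepsilon])\le2\kappa^{-(r_0+\dots+r_k)}=o(\varepsilon)\qquad\text{as }\varepsilon\to0.
\end{equation}
Since $\omega(SI)=\omega(I)$ for intervals away from $0$ and $\infty$, the estimate $o(\varepsilon)$ also holds at almost every $x<0$. Let $\mathcal N$ be the null set of $x$ for which it fails at one of the points $\pm x$, $1\pm x$. The remaining assertions follow from \eqref{modulus} and \eqref{flat}, because $\omega$ vanishes on single points.
\end{proof}

\section{Further remarks and open questions}

\subsection{An equation for the entropy}\label{sec:formula}

It is noted in~\cite{AKU} that no explicit formula for $h(-1,b)$ was available. The recoding gives a scalar equation, in the spirit of the kneading determinant of Milnor and Thurston~\cite{MT}.

Every $w>0$ is uniquely of the form $L^jRv$, with $j=j(w)=\lceil1/w\rceil-1$. Put $\Gamma(w)=v$. Fix $0<b\le\half$. Let $b_0=b$ and $b_{k+1}=\Gamma(b_k)$, stopping if we reach $0$. For $b_k\ne0$ let $j_k=j(b_k)$. With $A_j=\sum_{i=0}^jt^{3i+1}$, set
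\[
(\theta_k,e_k)=\begin{cases}\big(t^{j_k+3},\ t^{j_k+4}/(1-t)\big)&\text{if }0<b_k\le b,\\[2pt]
\big(t^{3j_k+1},\ 1-A_{j_k}\big)&\text{if }b_k>b.\end{cases}
\]

\begin{prop}
For $0<b\le\half$ and $-1\le a\le-\frac1{b+1}$, the number $e^{-h(a,b)}$ is the smallest positive zero of
\[
D_b(t)=1-A_{j_0}-\frac{t^{j_0+4}}{1-t}+\big(t^{3j_0+1}-t^{j_0+3}\big)\sum_{k\ge1,\ b_k\ne0}\theta_1\cdots\theta_{k-1}\,e_k.
\]
\end{prop}

\begin{proof}
By Theorem~\ref{mono} we may take $a=-1$. Lemma~\ref{moves} then gives $\Gamma(w)=f^{\rho(w)}(w)$, where $\rho(w)=j(w)+3$ for $w<b$ and $\rho(w)=3j(w)+1$ for $w\ge b$.

Let $0<t<1$ and $\varepsilon\ge0$. Suppose that $\nu$ is a probability measure on $(0,\infty)$ such that
\begin{equation}\label{nu}
\nu(E)=t^{\rho}\,\nu(\Gamma E)+\varepsilon\,\delta_b(E)
\end{equation}
for every Borel set $E$ on which $j$ and $\rho$ are constant. Let $H(w)=\nu([0,w))$. Apply \eqref{nu} to the pieces of $(0,b_k)$ if $b_k\le b$, and to the pieces of $[b_k,\infty)$ if $b_k>b$. In both cases we obtain
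\[
H(b_k)=e_k+\theta_kH(b_{k+1}).
\]
Since $\theta_k\le t$ and $H(0)=0$, the sum in $D_b(t)$ equals $H(b_1)$. Applying \eqref{nu} to the pieces of $[b,\infty)$ gives
\[
1-H(b)=A_{j_0}-t^{3j_0+1}H(b_1)+\varepsilon.
\]
Adding this to $H(b)=e_0+\theta_0H(b_1)$ shows that $D_b(t)=\varepsilon$.

For $t=1/\lambda$, the normalized measure $\mu_+$ satisfies \eqref{nu} with $\varepsilon=0$. For $t<1/\lambda$, place the mass $t^{\rho(y)+\dots+\rho(\Gamma^{n-1}y)}$ at $y$ for each pair $(y,n)$ with $n\ge0$ and $\Gamma^n(y)=b$. The total mass is at most $G_t(b)<\infty$, and after normalization \eqref{nu} holds with $\varepsilon>0$. Thus $D_b>0$ on $(0,1/\lambda)$ and $D_b(1/\lambda)=0$.
\end{proof}

For $b=1/n$ with $n\ge2$ the sum is empty, and $t=e^{-h(-1,1/n)}$ is the unique solution in $(0,1)$ of
\[
t+t^4+\dots+t^{3n-2}+\frac{t^{n+3}}{1-t}=1.
\]
For $n=2$ this gives $t=1/\varphi$, and for $n=3$ it gives $h(-1,\frac13)\approx0.461$.

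\subsection{Matching and entropy locking}\label{sec:matching}

The function $m$ measures the lag between two orbits that merge. Indeed, Lemma~\ref{moves} and the induction in \eqref{m} show that for $w\notin Y$ there are $j,k\ge0$ with
\[
f^j(w)=f^k(Sw),\qquad j-k=m(w).
\]
Let $(a,b)$ be an interior point of $\Params^-$. If $b\notin Y$, the orbits of $T^{-1}b$ and $Sb$ therefore meet after numbers of steps that differ by $m(b)-1$. If $a\ge-1$ and $c-1\notin Y$, the orbits of $Sa$ and $Ta$ meet after numbers of steps that differ by $m(c-1)-1$. This is the cycle property of~\cite{KU}, and the condition $m=1$ in Propositions~\ref{moveb} and~\ref{movea} is neutral matching in the sense of~\cite{BCMP}.

Our argument thus derives entropy locking from neutral matching, as was suggested in~\cite[Section~3.3]{AKU}. When $m=1$ on the relevant interval, the Jacobian $J$ is identically $\lambda$, so the same homeomorphism conjugates both maps to maps of constant slope. In particular, $\psi_{-1,b}$ does this for every $f_{a,b}$ with $b\le\half$ and $-1\le a\le-\frac1{b+1}$.

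\subsection{The modulus of continuity}

Let $(a,b),(a,b')\in\Params^-$ with $b<b'\le\beta(a)$. In the proof of Proposition~\ref{moveb} we then have $J\ge\lambda^3$ on $[b,b')$, so the two bounds of Proposition~\ref{compare} are of the same order. Hence $h(a,b')-h(a,b)$ is comparable, with absolute constants, to
\[
\psi_{a,b}(-1/b')-\psi_{a,b}(-1/b).
\]
In this range the modulus of continuity of the entropy is therefore that of the conjugacy. By Theorems~\ref{main} and~\ref{reg}, $h$ is not Lipschitz. The exponent $\frac14$ comes from a crude count, and we have not determined the best one. It would be interesting to find the local H\"older exponents of $h$, as was done for unimodal maps in~\cite{DM,Ti}.

\end{document}
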